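\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ini}{in}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\rem}{\par\medskip\noindent{\it Remark.}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}

\title{Differential values and Bernstein--Sato roots of a plane branch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bernstein--Sato polynomial, differential values, Zariski invariant,
Brieskorn lattice}
\subjclass[2020]{32S40, 14H20, 14F10}

\begin{document}
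\maketitle

\noindent
Let $f:(\C^2,0)\to(\C,0)$ be a reduced equation of a singular plane branch $C$,
with Milnor number $\mu$ and semigroup $\Gamma$. By Malgrange [13], the roots of
the reduced Bernstein--Sato polynomial $b_f(s)/(s+1)$ are the negatives of $\mu$
rational numbers, the {\it $b$-exponents}. They are obtained from the exponents
(or spectral numbers) of $f$ by lowering some of these by one. The exponents
depend only on $\Gamma$, and were computed by M.~Saito [14]. Which of them are
lowered depends on the analytic type of $C$. See [7]. Blanco studied the general
branch with a given semigroup in [3], and roots common to all such branches in
[4].

For an individual branch, the problem is to relate $b_f$ to the basic discrete
invariant of the analytic classification [9], [19], namely the set $\Lambda$ of
values of holomorphic $1$-forms on $C$. Hertling and Stahlke [10] compared $b_f$
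with the Tjurina number, that is, with the cardinality of
$\Lambda\setminus\Gamma$. Results on the values themselves have been available,
to our knowledge, only for one Puiseux pair. In that case Senovilla-Sanz [16]
and Guimar\~aes and Hernandes [8] obtained roots of $b_f$ from $\Lambda$. (We
quote these two papers from [1].) In the opposite direction,
Alberich-Carrami\~nana and Morella [1] showed that $b_f$ determines the
{\it Zariski invariant}, which amounts to the least element of
$\Lambda\setminus\Gamma$, but in general not the further elements.

We treat both directions for any number of Puiseux pairs. To each gap $\lambda$
of $\Gamma$ we attach an explicit number $\rho(\lambda)\in(0,1)$, and we prove
that $-\rho(\lambda)$ is a root of $b_f$ for every
$\lambda\in\Lambda\setminus\Gamma$. More precisely, the lowered exponents are
indexed by a set of gaps which contains $\Lambda\setminus\Gamma$ and has the same
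least element. See Theorem (1.5). It follows that $b_f$ and $\Gamma$ determine
the Zariski invariant whenever the exponents are pairwise distinct. Without this
hypothesis the theorem of [1] does not extend: there are two branches with
semigroup $\langle 6,34,153\rangle$ which have the same $b$-exponents and
different Zariski invariants. See (5.2).

For one Puiseux pair $\rho$ is linear. In general it is not even monotone, so
the order of a form along $C$ does not give the order of its periods. We
therefore estimate the periods separately on the piece of the Milnor fiber
belonging to each Puiseux pair, by the method of Varchenko [17] which is also
used in [3]. We then express the intersection form as a residue on $C$. This is
a form of the Riemann bilinear relations; compare [6]. The new point is that the
resulting pairing is triangular for the natural order of the gaps. This comes
from an elementary inequality, Lemma (2.3). The formula of [14] shows that the
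diagonal entries do not vanish.

\sect{1. $b$-exponents and differential values}

\para{1.1.}
Put $\cO=\C\{x,y\}$, with maximal ideal $\fm$, and let $\Omega^p$ be the space of
germs of holomorphic $p$-forms. The Milnor fiber
$$
X_t=\{z\in\C^2:|z|\le\varepsilon,\ f(z)=t\}\qquad(0<|t|\ll\varepsilon\ll1)
$$
is a surface of genus $\mu/2$ with one boundary circle. The monodromy on
$H^1(X_t,\C)$ has finite order, and $1$ is not an eigenvalue. See [12].

For a rational number $\alpha$, let $C^\alpha$ be the space of single-valued
sections of the cohomology bundle of the form $t^{\alpha-1}A$, with $A$ a
multivalued flat section. Then $tC^\alpha=C^{\alpha+1}$, the operator
$\partial_tt$ acts on $C^\alpha$ as $\alpha$, and $C^\alpha=0$ for
$\alpha\in\Z$. Put
$$
\cG=\bigoplus_{0<\alpha<1}\C\{t\}[t^{-1}]\,C^\alpha .
$$
Each $h\in\cG$ has an expansion $h=\sum h^\alpha$ with $h^\alpha\in C^\alpha$.
Let $V^\alpha$ (resp.\ $V^{>\alpha}$) consist of those $h$ with $h^\gamma=0$ for
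$\gamma<\alpha$ (resp.\ $\gamma\le\alpha$).

For $\xi\in\Omega^2$, the forms $\xi/df$ on the fibers define an element
$[\xi]\in\cG$. These elements form the Brieskorn lattice $H''$. We have
\begin{equation}
V^\alpha\subset H''\subset V^{>0}\quad(\alpha\gg0),\qquad
\partial_t[df\wedge\omega]=[d\omega]\quad(\omega\in\Omega^1).
\tag{1.1.1}
\end{equation}
See [2], [5]. Put $F^\alpha=\Gr_V^\alpha H''\subset C^\alpha$. The {\it exponents}
lie in $(0,2)$ and are symmetric about $1$. By [15], [17],
\begin{equation}
\text{the multiplicity of $\alpha$ as an exponent is }
\dim F^\alpha-\dim F^{\alpha-1}.
\tag{1.1.2}
\end{equation}
Since no exponent exceeds $2$, this gives $F^\alpha=C^\alpha$ for $\alpha>1$, and
hence
\begin{equation}
V^{>1}\subset H''.
\tag{1.1.3}
\end{equation}

The {\it $b$-exponents} are the $\mu$ eigenvalues of $\partial_tt$ on
$\widetilde H/t\widetilde H$, where
$\widetilde H=\sum_{j\ge0}(\partial_tt)^jH''$. By [13], $b_f(s)/(s+1)$ is the
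minimal polynomial of $-\partial_tt$ on this quotient. Since $\partial_tt$ is
semisimple on $V^{>0}/V^{>1}$, the lattice $\widetilde H$ contains the components
of its elements, and $\widetilde H\cap C^\alpha$ is equal to
$\widetilde H^\alpha:=\{h^\alpha:h\in H''\}$. So
\begin{equation}
\text{the multiplicity of $\alpha$ as a $b$-exponent is }
\dim\widetilde H^\alpha-\dim\widetilde H^{\alpha-1},
\tag{1.1.4}
\end{equation}
and $b_f(s)=(s+1)\prod(s+\alpha)$, where $\alpha$ runs over the distinct
$b$-exponents.

\para{1.2. Definition.}
Let $u$ be a coordinate on the normalization of $C$, and let $v=\ord_u$. For a
meromorphic form put $v(\varphi\,du)=v(\varphi)+1$. For $\omega\in\Omega^1$ and
$\xi\in\Omega^2$, we denote by $\bar\omega$ and $\bar\xi$ the pull-backs of
$\omega$ and $\xi/df$ to the normalization. The {\it semigroup}, the set of
{\it gaps} and the set of {\it differential values} are
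$$
\Gamma=\{v(h):h\in\cO\setminus(f)\},\qquad G=\Z_{>0}\setminus\Gamma,\qquad
\Lambda=\{v(\bar\omega):\omega\in\Omega^1,\ \bar\omega\ne0\}.
$$
Put $\lambda_C=\min(\Lambda\setminus\Gamma)$, with $\lambda_C=\infty$ if this set
is empty. The {\it Zariski invariant} is $\lambda_C$ minus the multiplicity of
$C$.

Let $\beta_0<\dots<\beta_g$ be the minimal generators of $\Gamma$, so that $g$ is
the number of Puiseux pairs. Put
$$
e_k=\gcd(\beta_0,\dots,\beta_k),\qquad n_k=e_{k-1}/e_k,\qquad N_k=n_k\beta_k .
$$
We use the following classical facts. See [18], [19]. We have $N_k<\beta_{k+1}$
for $1\le k<g$. Every integer $\lambda$ has a unique expansion
\begin{equation}
\lambda=a_0\beta_0+\dots+a_g\beta_g\qquad
(a_j\in\Z,\ \ 0\le a_j<n_j\text{ for }j\ge1),
\tag{1.2.1}
\end{equation}
and $\lambda\in\Gamma$ if and only if $a_0\ge0$. There are $\mu/2$ gaps, the
largest is $\mu-1$, and
\begin{equation}
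\mu-1=\sum_{j=1}^g(n_j-1)\beta_j-\beta_0=-v(\overline{dx\wedge dy}).
\tag{1.2.2}
\end{equation}

\para{1.3. Definition.}
Let $\lambda\in\Z\setminus\Gamma$ have the expansion (1.2.1). Put
$\lambda^{(k)}=a_0\beta_0+\dots+a_k\beta_k$, and define
\begin{equation}
\rho_k(\lambda)=\frac{\lambda^{(k)}}{e_{k-1}\beta_k}
+\sum_{j>k}\frac{a_j}{e_{j-1}}\quad(1\le k\le g),\qquad
\rho(\lambda)=\max_k\rho_k(\lambda).
\tag{1.3.1}
\end{equation}
The {\it type} $k(\lambda)$ of a gap $\lambda$ is the least $k$ with
$\lambda^{(k)}>0$. We will see in (2.1) that the maximum is attained at
$k=k(\lambda)$.

\para{1.4.} {\it Example.}
If $g=1$, then $\rho(\lambda)=\lambda/\beta_0\beta_1$. If
$\Gamma=\langle4,6,13\rangle$, the gaps $1,3,5,7,9,11$ have type $2$ and
$\rho(\lambda)=\lambda/26$. The gaps $2$ and $15$ have type $1$, with
$\rho(2)=1/12$ and $\rho(15)=7/12$.

\begin{stmt}{1.5. Theorem.}
Let $f$ define a singular plane branch $C$. There is a set of gaps $\Sigma$ with
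\begin{equation}
\Lambda\setminus\Gamma\ \subset\ \Sigma\ \subset\
\{\lambda\in G:\lambda\ge\lambda_C\}
\tag{1.5.1}
\end{equation}
such that the $b$-exponents of $f$, counted with multiplicity, are
\begin{equation}
1-\rho(\lambda)\ \ (\lambda\in G),\qquad
\rho(\lambda)\ \ (\lambda\in\Sigma),\qquad
1+\rho(\lambda)\ \ (\lambda\in G\setminus\Sigma).
\tag{1.5.2}
\end{equation}
In particular, $b_f(-\rho(\lambda))=0$ for every
$\lambda\in\Lambda\setminus\Gamma$, and $b_f(-1-\rho(\lambda))=0$ for every gap
$\lambda<\lambda_C$.
\end{stmt}

\noindent{\it Remark.}
If the outer sets in (1.5.1) coincide, the theorem gives all of $b_f$. For
$x=u^4$, $y=u^6+u^7$ both are $\{11,15\}$. By (1.4) we recover the known
$b$-exponents $j/12$ ($j=5,7,11,13$) and $j/26$ ($j$ odd, $11\le j\le35$,
$j\ne13$). In general $\Sigma$ is larger than $\Lambda\setminus\Gamma$. See the
remark after (5.3).

\sect{2. Gaps and exponents}

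\para{2.1.}
Let $\lambda\in\Z\setminus\Gamma$. The partial sums $\lambda^{(k)}$ are
nondecreasing and start with $\lambda^{(0)}<0$. None of them is zero, by the
uniqueness of (1.2.1). From (1.3.1) we get
$$
\rho_{k+1}(\lambda)-\rho_k(\lambda)
=\lambda^{(k)}\Bigl(\frac1{e_k\beta_{k+1}}-\frac1{e_kN_k}\Bigr),
$$
and this has the sign of $-\lambda^{(k)}$. Hence
\begin{align}
&\rho_k(\lambda)<\rho_{k(\lambda)}(\lambda)=\rho(\lambda)
&&\text{if $\lambda\in G$ and $k\ne k(\lambda)$,}\tag{2.1.1}\\
&\rho_k(\lambda)\le\rho_g(\lambda)=\lambda/N_g<0
&&\text{if $\lambda<0$.}\tag{2.1.2}
\end{align}
We can also write
\begin{equation}
e_k\,\rho_k(\lambda)=\frac{\lambda^{(k)}}{N_k}+r_k(\lambda),\qquad
r_k(\lambda)=\sum_{j>k}a_j\,n_{k+1}\cdots n_{j-1}.
\tag{2.1.3}
\end{equation}
Thus $a_{k+1},\dots,a_g$ are the digits of the integer
$r_k(\lambda)\in[0,e_k)$ in the mixed base $n_{k+1},\dots,n_g$. Since $a_0<0$ and
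$N_j<\beta_{j+1}$, we have
\begin{equation}
\lambda^{(k)}<\sum_{j=1}^k(N_j-\beta_j)<N_k .
\tag{2.1.4}
\end{equation}
In particular, $0<\rho(\lambda)<1$ for $\lambda\in G$.

\begin{stmt}{2.2. Lemma.}
The exponents of $f$, counted with multiplicity, are the numbers
$1\pm\rho(\lambda)$ for $\lambda\in G$.
\end{stmt}

\begin{proof}
Put $w_k=\beta_k/e_k$. By [14, Theorem 1.5], the exponents less than $1$ are the
numbers
\begin{equation}
\frac1{e_k}\Bigl(\frac i{n_k}+\frac j{w_k}+r\Bigr),
\tag{2.2.1}
\end{equation}
where $1\le k\le g$, $0\le r<e_k$, and $i,j$ are positive integers with
$i/n_k+j/w_k<1$. For a gap $\lambda$ of type $k$, define $i,j,r$ by
$$
a_k=n_k-i,\qquad \lambda^{(k-1)}=-je_{k-1},\qquad r_k(\lambda)=e_k-1-r .
$$
Then $\lambda^{(k)}/N_k=1-i/n_k-j/w_k$. Every multiple of $e_{k-1}$ has an
expansion (1.2.1) with $a_k=\dots=a_g=0$. So we get a bijection from the gaps of
type $k$ to the triples $(i,j,r)$ above. By (2.1.3), the number (2.2.1) is
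$1-\rho(\lambda)$. The other exponents are given by symmetry.
\end{proof}

The next lemma takes the place of the monotonicity of $\rho$.

\begin{stmt}{2.3. Lemma.}
Let $\lambda$ be a gap of type $k$, and $\lambda'$ any gap. If
$\rho_k(\lambda')\ge\rho_k(\lambda)$, then $\lambda'\ge\lambda$.
\end{stmt}

\begin{proof}
For an integer $r\in[0,e_k)$ with digits $a_{k+1},\dots,a_g$, put
$T(r)=\sum_{j>k}a_j\beta_j$. In passing from $r$ to $r+1<e_k$, one digit $a_j$
increases by one, and the digits $a_i$ with $k<i<j$ drop from $n_i-1$ to $0$. So
\begin{equation}
T(r+1)-T(r)=\beta_j-\sum_{k<i<j}(n_i-1)\beta_i
=\beta_{k+1}+\sum_{k<i<j}(\beta_{i+1}-N_i)>N_k .
\tag{2.3.1}
\end{equation}
Let $r=r_k(\lambda)$ and $r'=r_k(\lambda')$. We have $\lambda^{(k)}>0$, and
$\lambda'^{(k)}<N_k$ by (2.1.4). Then (2.1.3) gives
$$
r'+1>e_k\rho_k(\lambda')\ge e_k\rho_k(\lambda)>r,
$$
so that $r'\ge r$. By (2.3.1),
\begin{align*}
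\lambda'-\lambda&=\lambda'^{(k)}-\lambda^{(k)}+T(r')-T(r)\\
&\ge\lambda'^{(k)}-\lambda^{(k)}+(r'-r)N_k
=e_kN_k\bigl(\rho_k(\lambda')-\rho_k(\lambda)\bigr)\ge0 .\qedhere
\end{align*}
\end{proof}

\sect{3. Periods}

\para{3.1.}
We recall the numerical data of the minimal embedded resolution $\pi$ of $C$. See
[18, Ch.~8] and [14, Sect.~3]. Exactly $g$ exceptional curves $E_1,\dots,E_g$ meet
three other components of $\pi^{-1}(C)$. We have $\ord_{E_k}f=N_k$. The greatest
common divisors of $N_k$ with the multiplicities of $f$ along the three adjacent
components are $\beta_k$, $e_{k-1}$ and $e_k$.

Let $f_0,\dots,f_g\in\cO$ be semiroots of $f$. These define branches whose proper
transforms are transversal to the $g+1$ end components of the exceptional
divisor, and $v(f_j)=\beta_j$. We have
\begin{gather}
\ord_{E_k}f_j=\beta_j/e_k\quad(j\le k),\qquad
\ord_{E_k}f_j=N_k/e_{j-1}\quad(j>k),\tag{3.1.1}\\
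1+\ord_{E_k}\pi^*(dx\wedge dy)
=\frac1{e_k}\Bigl(N_k+\beta_0-\sum_{j=1}^k(n_j-1)\beta_j\Bigr).\tag{3.1.2}
\end{gather}
For $\xi\in\Omega^2$, put $o_k(\xi)=(1+\ord_{E_k}\pi^*\xi)/N_k$. For
$\lambda\in\Z\setminus\Gamma$ with expansion (1.2.1), define
$$
\xi_\lambda=f_0^{-a_0-1}\prod_{j=1}^gf_j^{\,n_j-1-a_j}\,dx\wedge dy\in\Omega^2 .
$$
Using (1.2.2), (3.1.1--2) and $\sum_{j>k}(n_j-1)/e_{j-1}=1-1/e_k$, we get
\begin{equation}
v(\bar\xi_\lambda)=-\lambda,\qquad o_k(\xi_\lambda)=1-\rho_k(\lambda).
\tag{3.1.3}
\end{equation}

Let $P_k$ be the complement in $E_k$ of small open discs around the three
intersection points. Let $X_{t,k}$ be the part of $X_t$ lying over $P_k$ in a
tubular neighborhood of $E_k$. It is a cyclic covering of $P_k$ of degree $N_k$,
and the monodromy acts on it as a generator of the covering group. Let $H_k$ be
the image of $H_1(X_{t,k},\C)$ in $H_1(X_t,\C)$. The following is well known.

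\begin{stmt}{3.2. Lemma.}
We have $H_1(X_t,\C)=\bigoplus_kH_k$, and this sum is orthogonal for the
intersection form. The eigenvalues of the monodromy on each $H_k$ are simple.
\end{stmt}

\begin{proof}
The surface $X_{t,k}$ has Euler characteristic $-N_k$. It has $e_k$ connected
components and $\beta_k+e_{k-1}+e_k$ boundary circles. So the intersection form
has rank $N_k-\beta_k-e_{k-1}+e_k$ on $H_k$, and these ranks add up to $\mu$ by
(1.2.2). Choose nondegenerate subspaces $H'_k\subset H_k$ of these dimensions. The
$H_k$ are mutually orthogonal, because the $X_{t,k}$ are disjoint. Hence
$H_1(X_t,\C)=\bigoplus H'_k$, and
$H_k\subset(\bigoplus_{j\ne k}H'_j)^\perp=H'_k$.

An eigenspace in $H_1(X_{t,k},\C)$ is the first homology of a local system of rank
one on $P_k$. If the local system is nontrivial, this has dimension $1$. If it is
trivial, the eigenspace consists of combinations of boundary circles. These lie in
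the radical of the intersection form, and so vanish in $H_k$.
\end{proof}

\para{3.3.}
Dually we get $C^\alpha=\bigoplus_kC_k^\alpha$ with $\dim C^\alpha_k\le1$. We
denote by $h_k^\alpha$ the component of $h\in\cG$ in $C_k^\alpha$. For
$\xi\in\Omega^2$ we have
\begin{equation}
[\xi]_k^\alpha=0\quad\text{if }\alpha<o_k(\xi).
\tag{3.3.1}
\end{equation}
Indeed, near a point of $P_k$ there are coordinates $z,w$ with $\pi^*f=z^{N_k}$.
There $\xi/df$ is $z^{N_k(o_k(\xi)-1)}dw$ times a holomorphic function. Since $P_k$
is compact, the integral of $\xi/df$ over a flat family of cycles in $X_{t,k}$ is
$O(|t|^{o_k(\xi)-1})$.

Since $\partial X_t$ is connected, the cup product is a nondegenerate form on
$H^1(X_t,\C)=H^1(X_t,\partial X_t;\C)$. Dividing it by $-2\pi i$, we get a pairing
$$
\langle\ ,\ \rangle:\cG\times\cG\to\C\{t\}[t^{-1}].
$$
On $C_k^\alpha\times C_l^\gamma$ its values are constant multiples of
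$t^{\alpha+\gamma-2}$. By (3.2) it is perfect there if $k=l$ and
$\alpha+\gamma\in\Z$, and it is zero otherwise.

\begin{stmt}{3.4. Lemma.}
For $\eta,\xi\in\Omega^2$, the function $\langle[\eta],[\xi]\rangle$ is
holomorphic at $t=0$, with value $\res_{u=0}\bigl((\int\bar\eta)\,\bar\xi\bigr)$.
This value is zero if $v(\bar\eta)+v(\bar\xi)>0$, and nonzero if
$v(\bar\eta)+v(\bar\xi)=0$.
\end{stmt}

\begin{proof}
Take $\varepsilon$ so small that $\eta$ and $\xi$ are defined on the closed ball.
The circles $\partial X_t$ form a smooth family for all small $t$, including
$t=0$, and $df$ does not vanish on them. The integral of $\eta/df$ over
$\partial X_t$ is zero for $t\ne0$ by Stokes' theorem, and hence also for $t=0$.
The same holds for $\xi/df$. So $\eta/df$ has a primitive $\Phi_t$ near
$\partial X_t$, which we can choose continuously in $t$.

Let $t\ne0$, and let $\chi$ be a function on $X_t$ which is supported in a collar
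of the boundary and is equal to $1$ near the boundary. Then
$\eta/df-d(\chi\Phi_t)$ represents $[\eta]$ in $H^1(X_t,\partial X_t;\C)$. The
product of two holomorphic $1$-forms on $X_t$ is zero. So
$$
\langle[\eta],[\xi]\rangle(t)
=\frac1{2\pi i}\int_{X_t}d(\chi\Phi_t)\wedge\frac\xi{df}
=\frac1{2\pi i}\int_{\partial X_t}\Phi_t\,\frac\xi{df}.
$$
The last integral is continuous at $t=0$, where it is the stated residue. The
second assertion follows by taking for $\int\bar\eta$ the primitive without
constant term, which has order $v(\bar\eta)$.
\end{proof}

\begin{stmt}{3.5. Proposition.}
{\rm(i)} For $\lambda\in G$ we have $[\xi_\lambda]\in V^{1-\rho(\lambda)}$, and
its component in $C^{1-\rho(\lambda)}$ is a nonzero element of
$C_{k(\lambda)}^{1-\rho(\lambda)}$. These components form a basis of
$\bigoplus_{0<\alpha<1}F^\alpha$.

{\rm(ii)} For $\lambda\in G$ the space $C_{k(\lambda)}^{\rho(\lambda)}$ is a line.
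If $\epsilon_\lambda$ is a generator, then
\begin{equation}
C^\alpha=F^\alpha\oplus U^\alpha\quad(0<\alpha<1),\qquad\text{where}\quad
U^\alpha=\bigoplus_{\rho(\lambda)=\alpha}\C\,\epsilon_\lambda .
\tag{3.5.1}
\end{equation}
\end{stmt}

\begin{proof}
We first show that the $[\xi_\lambda]$ for $\lambda\in G$ are linearly independent
modulo $V^{>1}$. Let $\xi$ be a nontrivial linear combination of these
$\xi_\lambda$, and let $\lambda$ be the largest index occurring in it. Then
$v(\bar\xi)=-\lambda$. So $\langle[\xi_{-\lambda}],[\xi]\rangle$ does not vanish
at $t=0$, by (3.4). On the other hand $[\xi_{-\lambda}]\in V^{>1}$ by (2.1.2),
(3.1.3) and (3.3.1), and the pairing of two elements of $V^{>1}$ vanishes at
$t=0$. Hence $[\xi]\notin V^{>1}$.

By (2.1.1), (3.1.3) and (3.3.1), we have $[\xi_\lambda]\in V^{1-\rho(\lambda)}$,
and its component in $C^{1-\rho(\lambda)}$ belongs to the summand of index
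$k(\lambda)$. For $0<\alpha<1$, the number of gaps with $1-\rho(\lambda)\ge\alpha$
is $\dim(V^\alpha\cap H'')/V^{>1}$, by (1.1.2) and (2.2). So the corresponding
$[\xi_\lambda]$ form a basis of this quotient for every $\alpha$. This proves (i).

By (i) and (3.2), the $C_{k(\lambda)}^{1-\rho(\lambda)}$ are $\mu/2$ distinct
lines. By duality, so are the $C_{k(\lambda)}^{\rho(\lambda)}$. Suppose that a line
belongs to both families. Then there are gaps $\lambda,\lambda'$ of the same type
with $\rho(\lambda)+\rho(\lambda')=1$. By (i), the coefficient of $t^{-1}$ in
$\langle[\xi_\lambda],[\xi_{\lambda'}]\rangle$ is nonzero, which contradicts (3.4).
So we have found $\mu$ distinct nonzero summands $C_k^\alpha$ of the
$\mu$-dimensional space $\bigoplus_{0<\alpha<1}C^\alpha$, and (ii) follows.
\end{proof}

\sect{4. Proof of Theorem (1.5)}

\para{4.1.}
Put $U=\bigoplus_{\lambda\in G}\C\,\epsilon_\lambda$. By (1.1.3) and (3.5.1),
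\begin{equation}
V^{>\gamma}=(V^{>\gamma}\cap H'')\oplus(V^{>\gamma}\cap U)\qquad(\gamma\ge0).
\tag{4.1.1}
\end{equation}
In particular $V^{>0}=H''\oplus U$. Let $\omega\in\Omega^1$. The operator
$\partial_t$ acts on $C^{\alpha+1}$ as $\alpha t^{-1}$, and $C^1=0$. So (1.1.1)
gives
\begin{equation}
t^{-1}[df\wedge\omega]=\sum_{\alpha>0}\alpha^{-1}[d\omega]^\alpha\ \in V^{>0}.
\tag{4.1.2}
\end{equation}
Let $\sigma(\omega)$ be the element of $U$ congruent to (4.1.2) modulo $H''$. The
map $\sigma$ is $\C$-linear and vanishes on exact forms. We will read both
$\Lambda$ and the $b$-exponents from its image
$$
W=\sigma(\Omega^1)\subset U .
$$
For a nonzero element $w=\sum c_\lambda\epsilon_\lambda$ of $U$, let $\ini(w)$ be
the least $\lambda$ with $c_\lambda\ne0$. For a subspace $L\subset U$, put
$\ini(L)=\{\ini(w):0\ne w\in L\}$. This set has $\dim L$ elements. For
$0<\alpha<1$, let $p_\alpha:V^{>0}\to U^\alpha$ send $h$ to the projection of
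$h^\alpha$ along $F^\alpha$.

\begin{stmt}{4.2. Proposition.}
The coordinates of $\sigma(\omega)$ of index less than $v(\bar\omega)$ vanish. If
$v(\bar\omega)$ is a gap, the coordinate of that index is nonzero. Moreover,
$\ini(W)=\Lambda\setminus\Gamma$.
\end{stmt}

\begin{proof}
Let $R(h,h')$ be the coefficient of $t^{-1}$ in $\langle h,h'\rangle$. Let
$\lambda,\lambda'$ be gaps, and $k=k(\lambda)$. By (3.3), we have
$R(\epsilon_\lambda,[\xi_{\lambda'}])\ne0$ if and only if
$[\xi_{\lambda'}]_k^{1-\rho(\lambda)}\ne0$. This holds for $\lambda'=\lambda$ by
(3.5). Whenever it holds, (3.1.3) and (3.3.1) give
$\rho_k(\lambda')\ge\rho(\lambda)=\rho_k(\lambda)$, and then $\lambda'\ge\lambda$
by (2.3). So the matrix $R(\epsilon_\lambda,[\xi_{\lambda'}])$ is triangular with
nonzero diagonal. Hence
\begin{equation}
\ini(w)=\min\{\lambda\in G:R(w,[\xi_\lambda])\ne0\}\qquad(0\ne w\in U).
\tag{4.2.1}
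\end{equation}
By (3.4), $R$ vanishes on $H''\times H''$. Therefore
$$
R(\sigma(\omega),[\xi_\lambda])=R(t^{-1}[df\wedge\omega],[\xi_\lambda])
=\langle[df\wedge\omega],[\xi_\lambda]\rangle(0).
$$
Since $\overline{df\wedge\omega}=\bar\omega$, it follows from (3.4) that this
number is zero for $\lambda<v(\bar\omega)$ and nonzero for
$\lambda=v(\bar\omega)$. With (4.2.1), this proves the first two assertions and
the inclusion $\Lambda\setminus\Gamma\subset\ini(W)$.

Conversely, assume $\sigma(\omega)\ne0$. If $v(\bar\omega)\in\Gamma$, we can
increase $v(\bar\omega)$ by subtracting an exact form, and this does not change
$\sigma(\omega)$. By the first assertion, $v(\bar\omega)$ never exceeds
$\ini(\sigma(\omega))$. So after finitely many steps it is a gap, and it is then
equal to $\ini(\sigma(\omega))$.
\end{proof}

\begin{stmt}{4.3. Proposition.}
For $0<\alpha<1$ we have $p_\alpha(H'')=p_\alpha(W)$ and
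$\widetilde H^\alpha=F^\alpha\oplus p_\alpha(W)$.
\end{stmt}

\begin{proof}
The second equality follows from the first, because
$\widetilde H^\alpha\supset F^\alpha$. By (4.1.2) there is $h\in H''$ with
$p_\alpha(\sigma(\omega))=\alpha^{-1}p_\alpha([d\omega])-p_\alpha(h)$. So
$p_\alpha(W)\subset p_\alpha(H'')$.

We show that $p_\alpha(h)\in p_\alpha(W)$ for $h\in V^\gamma\cap H''$, by
descending induction on the positive numbers $\gamma$ with $C^\gamma\ne0$. If
$\gamma\ge\alpha$, then $h^\alpha\in F^\alpha$ and $p_\alpha(h)=0$. Let
$\gamma<\alpha$, and write $h=[d\omega]$ by the Poincar\'e lemma. By (4.1.2), the
element $t^{-1}[df\wedge\omega]-\gamma^{-1}h$ lies in $V^{>\gamma}$. So (4.1.1)
gives
$$
t^{-1}[df\wedge\omega]-\gamma^{-1}h=\sigma(\omega)+h'
\qquad\text{with }h'\in V^{>\gamma}\cap H''.
$$
Applying $p_\alpha$, we get
$(\alpha^{-1}-\gamma^{-1})\,p_\alpha(h)=p_\alpha(\sigma(\omega))+p_\alpha(h')$. The
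right hand side lies in $p_\alpha(W)$ by the inductive hypothesis.
\end{proof}

\para{4.4.} {\it Proof of} (1.5).
Put $s(\alpha)=\dim p_\alpha(W)$ for $0<\alpha<1$, and
$$
\Sigma=\bigcup_{0<\alpha<1}\ini(p_\alpha(W)).
$$
Then $\Sigma$ contains exactly $s(\alpha)$ gaps with $\rho(\lambda)=\alpha$. By
(1.1.3--4) and (4.3), the multiplicities of $\alpha$ and $1+\alpha$ as
$b$-exponents are
\begin{equation}
\dim F^\alpha+s(\alpha)\qquad\text{and}\qquad\dim U^\alpha-s(\alpha),
\tag{4.4.1}
\end{equation}
and there are no other $b$-exponents. By (3.5), this is (1.5.2).

If $w\in W$ and $\ini(w)=\lambda$, then $\ini(p_{\rho(\lambda)}(w))=\lambda$. So
$\Lambda\setminus\Gamma\subset\Sigma$ by (4.2). Also by (4.2), the coordinates of
index less than $\lambda_C$ vanish on $W$. They then vanish on every
$p_\alpha(W)$, and (1.5.1) follows. \qed

\rem
The space $W$ also gives the Tjurina subspectrum of [11]. Indeed,
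$$
\Omega^2/(df\wedge\Omega^1+f\Omega^2)=H''/t(H''\oplus W).
$$
By (4.1.1), the exponents missing from that subspectrum are the numbers $1+\alpha$,
with multiplicity $\dim\Gr_V^\alpha W$. They are thus found by ordering the
coordinates by $\rho(\lambda)$, whereas $\Lambda\setminus\Gamma$ is found by
ordering them by $\lambda$. For $g=1$ the two orders agree.

\sect{5. Zariski invariant}

\noindent
We now decide whether the Zariski invariant can be recovered from $b_f$. The
hypothesis of the next statement always holds for $g=1$, which is the case treated
in [1].

\begin{stmt}{5.1. Corollary.}
Assume that the exponents of $f$ are pairwise distinct. Then
$$
\lambda_C=\min\{\lambda\in G:b_f(-1-\rho(\lambda))\ne0\}.
$$
\end{stmt}

\begin{proof}
By (2.2), $\rho$ is injective on $G$. So the set on the right is $\Sigma$ by
(1.5.2), and we apply (1.5.1).
\end{proof}

\begin{stmt}{5.2. Theorem.}
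There are two plane branches with semigroup $\langle6,34,153\rangle$ which have the
same $b$-exponents, counted with multiplicity, and whose Zariski invariants are
$56$ and $85$. In particular, $b_f$ and $\Gamma$ do not determine the Zariski
invariant for $g=2$.
\end{stmt}

\begin{proof}
For $1\le j\le30$, choose a monomial $m_j=x^py^q$ with $3p+17q=153+j$. For
$c=(c_0,\dots,c_{30})$ near $0$, put
\begin{equation}
f=(y^3-x^{17}+c_0x^{15}y)^2-x^{51}+\sum_{j=1}^{30}c_jm_j .
\tag{5.2.1}
\end{equation}
The curve $f=0$ is isomorphic to the space curve
$$
y^3-x^{17}=z-c_0x^{15}y,\qquad z^2-x^{51}=-\sum c_jm_j .
$$
This is a deformation of the monomial curve $(u^6,u^{34},u^{153})$ by terms of
higher weight. So it is a branch with semigroup $\Gamma=\langle6,34,153\rangle$, on
which $x,y,z$ have values $6,34,153$. See Teissier's appendix to [19]. We have
$\mu=216$, $N_1=102$ and $N_2=306$. Let $l$ run over the gaps of
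$\langle3,17\rangle$, the largest of which is $31$. The gaps of $\Gamma$ are as
follows:
$$
\begin{array}{lcl}
\text{gap}&\text{type}&\rho\\[2pt]
2l&1&l/102\\
153+2l&1&1/2+l/102\\
\lambda\text{ odd},\ \lambda<153\quad&2&\lambda/306 .
\end{array}
$$
By (3.1.1--2),
\begin{equation}
o_1(x^py^qdx\wedge dy)=\frac{20+3p+17q}{102},\qquad
o_2(x^py^qdx\wedge dy)=\frac{91+6p+34q}{306}.
\tag{5.2.2}
\end{equation}

We first compute $\lambda_C$. Let $\omega_0=3x\,dy-17y\,dx$. On the curve we have
$$
\frac{\omega_0}{xy}=d\log\frac{y^3}{x^{17}}
=d\log\Bigl(1-c_0\frac y{x^2}+\frac z{x^{17}}\Bigr).
$$
So $v(\bar\omega_0)$ is $62$ if $c_0\ne0$, and $91$ if $c_0=0$. Both numbers are
gaps. Since $d(x^py^q\omega_0)=(20+3p+17q)\,x^py^qdx\wedge dy$, we have
\begin{equation}
\Omega^1=d\cO+\cO\omega_0 .
\tag{5.2.3}
\end{equation}
Hence every differential value less than $v(\bar\omega_0)$ lies in $\Gamma$, and
$\lambda_C=v(\bar\omega_0)$. The Zariski invariant $\lambda_C-6$ is therefore $56$
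for $c_0\ne0$, and $85$ for $c_0=0$.

Let $A=\{\rho(\lambda):\lambda\in G,\ \lambda\ge91\}$. We claim that for every $c$,
with the notation of (4.4),
\begin{equation}
s(\alpha)\le1\quad(\alpha\in A),\qquad s(\alpha)=0\quad(\alpha\notin A).
\tag{5.2.4}
\end{equation}
The coordinates of index less than $62$ vanish on $W$ by (4.2). Those of odd index
less than $91$ vanish by (4.3) and (3.3.1), because $o_2(\xi)\ge91/306$ for every
$\xi$. There remain the index $62$ and the gaps $\lambda\ge91$. On these, the only
coincidence between values of $\rho$ is $\rho(62)=\rho(93)=31/102$. So we have to
show that $s(31/102)\le1$. By (5.2.3), it is enough to show that the coordinates of
$\sigma(b\omega_0)$ of index $62$ and $93$ vanish for $b\in\fm$.

For the index $62$ this follows from (4.2), since $v(\overline{b\omega_0})>62$. For
the index $93$, write
\begin{equation}
t^{-1}[df\wedge b\omega_0]=\sigma(b\omega_0)+[b'\,dx\wedge dy]\qquad(b'\in\cO).
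\tag{5.2.5}
\end{equation}
By (5.2.2), the class of a form in $\fm\Omega^2$ lies in $V^{>20/102}$ and has no
component in $C_2^{93/306}$. The left hand side of (5.2.5) has the same two
properties by (4.1.2), because $d(b\omega_0)\in\fm\Omega^2$. Then
$[b'\,dx\wedge dy]\in V^{>20/102}$ by (4.1.1). But $dx\wedge dy=\xi_{215}$ has a
nonzero component in $C^{20/102}$ by (3.5). So $b'\in\fm$, and (5.2.5) shows that
$\sigma(b\omega_0)$ has no component in $C_2^{93/306}=\C\,\epsilon_{93}$. This
proves (5.2.4).

Now let $c_0=0$. Then $\Lambda$ contains $91+\Gamma$. So it contains $91$ and all
the gaps $153+2l=91+2(31+l)$, and $s(\rho(\lambda))=1$ for these $\lambda$ by (4.2).
The other gaps $\lambda\ge91$ are the numbers $91+2j$ with $1\le j\le30$. By (4.3)
and (5.3) below, we have $s(\rho(\lambda))=1$ for these too, if
$(c_1,\dots,c_{30})$ is general. Thus equality holds in (5.2.4) at some point $c$
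with $c_0=0$.

By (5.3), the number $s(\alpha)=\dim\widetilde H^\alpha-\dim F^\alpha$ is a lower
semicontinuous function of $c$. So equality holds in (5.2.4) also at the nearby
points with $c_0\ne0$. By (4.4.1), all these branches have the same $b$-exponents.
\end{proof}

\begin{stmt}{5.3. Lemma.}
In the family {\rm(5.2.1)}, the components $[\xi]_k^\alpha$ of a fixed form $\xi$
depend holomorphically on $c$. For $\lambda=91+2j$ with $1\le j\le30$, the
component $[dx\wedge dy]_2^{\lambda/306}$ has a nonzero derivative with respect to
$c_j$.
\end{stmt}

\begin{proof}
The family is equisingular, so it has a simultaneous Milnor fibration and a
simultaneous embedded resolution. The spaces $C_k^\alpha$ are thereby identified for
all small $c$. The periods of $\xi/df$ are holomorphic functions of $(t^{1/306},c)$
for $t\ne0$. So their Laurent coefficients are holomorphic in $c$.

A period of $\xi/df$ is, up to a constant factor, the integral of $\xi/(f-t)$ over a
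Leray tube. Differentiating under the integral sign, we get
$$
\partial_{c_j}[dx\wedge dy]=-\partial_t[\eta],\qquad\text{where }
\eta=m_j\,dx\wedge dy .
$$
It remains to show that $[\eta]_2^{1+\lambda/306}\ne0$. By (1.2.2) we have
$v(\bar\eta)=306+2j-215=\lambda$. So $\langle[\eta],[\xi_\lambda]\rangle$ has a
nonzero constant term, by (3.4). By (3.1.3) and (5.2.2),
$$
o_1(\eta)>\frac32,\qquad o_1(\xi_\lambda)>\frac12,\qquad
o_2(\eta)=1+\frac\lambda{306},\qquad o_2(\xi_\lambda)=1-\frac\lambda{306}.
$$
In view of (3.3.1), the only contribution to this constant term is the pairing of
$[\eta]_2^{1+\lambda/306}$ with $[\xi_\lambda]_2^{1-\lambda/306}$. So the former
component is nonzero.
\end{proof}

\rem
For $c_0=0$ and general $c_1,\dots,c_{30}$, the set $\Sigma$ consists of all the
gaps $\lambda\ge91$. On the other hand $93\notin\Lambda$, since by (5.2.3) an
element of $\Lambda\setminus\Gamma$ is either $91$ or at least $97$. So the first
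inclusion in (1.5.1) can be strict.

\sect{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}

\item M. Alberich-Carrami\~nana and M. Morella, Analytic information encoded in the
Bernstein--Sato polynomial of genus-one plane branches, preprint
(arXiv:2611.09883).

\item V.I. Arnold, S.M. Gusein-Zade and A.N. Varchenko, Singularities of
Differentiable Maps, Vol.~II, Birkh\"auser, Boston, 1988.

\item G. Blanco, Yano's conjecture, Invent. Math. 226 (2021) 421--465.

\item G. Blanco, Topological roots of the Bernstein--Sato polynomial of plane
curves, preprint (arXiv:2406.09034).

\item E. Brieskorn, Die Monodromie der isolierten Singularit\"aten von
Hyperfl\"achen, Manuscripta Math. 2 (1970) 103--161.

\item P. Cadman, D. Mond and D. van Straten, Logarithmic vector fields and the
Severi strata in the discriminant, in Singularities in Geometry, Topology,
Foliations and Dynamics, Birkh\"auser, 2017.

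\item Pi. Cassou-Nogu\`es, \'Etude du comportement du polyn\^ome de Bernstein lors
d'une d\'eformation \`a $\mu$ constant de $X^a+Y^b$ avec $(a,b)=1$, Compositio
Math. 63 (1987) 291--313.

\item A. Guimar\~aes and M.E. Hernandes, 2025; item [GH25] in the bibliography of
[1].

\item A. Hefez and M.E. Hernandes, The analytic classification of plane branches,
Bull. London Math. Soc. 43 (2011) 289--298.

\item C. Hertling and C. Stahlke, Bernstein polynomial and Tjurina number, Geom.
Dedicata 75 (1999) 137--176.

\item S.-J. Jung, I.-K. Kim, M. Saito and Y. Yoon, Hodge ideals and spectrum of
isolated hypersurface singularities, Ann. Inst. Fourier 72 (2022) 465--510.

\item D.T. L\^e, Sur les n{\oe}uds alg\'ebriques, Compositio Math. 25 (1972)
281--321.

\item B. Malgrange, Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee, in
Lect. Notes in Math. 459, Springer, Berlin, 1975, pp. 98--119.

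\item M. Saito, Exponents of an irreducible plane curve singularity, preprint
(arXiv:math/0009133).

\item J. Scherk and J. Steenbrink, On the mixed Hodge structure on the cohomology
of the Milnor fibre, Math. Ann. 271 (1985) 641--665.

\item D. Senovilla-Sanz, 2025; item [SS25] in the bibliography of [1].

\item A.N. Varchenko, Asymptotic Hodge structure in the vanishing cohomology, Math.
USSR Izv. 18 (1982).

\item C.T.C. Wall, Singular Points of Plane Curves, London Math. Soc. Student Texts
63, Cambridge Univ. Press, 2004.

\item O. Zariski, The Moduli Problem for Plane Branches (with an appendix by
B.~Teissier), Univ. Lecture Series 39, Amer. Math. Soc., 2006.

\end{enumerate}

\end{document}
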